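\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{mainp}{Main Problem}
\theoremstyle{definition}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bn}{\mathbb N}
\newcommand{\bm}{\mathbb M}
\newcommand{\bl}{\mathbb L}
\newcommand{\mbar}{\bar m}
\newcommand{\ubar}{\bar u}
\newcommand{\kk}{\mathbf k}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\coo}{\mathrm{c}_{00}}
\newcommand{\vep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lip}{\operatorname{Lip}}

\begin{document}

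\title[Symmetric Tsirelson spaces of arbitrary density]{Banach spaces of arbitrary density that do not coarsely contain Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite cardinal $\kappa$ we construct a reflexive Banach space of density $\kappa$, with a symmetric basis, into which $\ell_2$ does not coarsely embed. This gives a negative answer, in ZFC, to the question whether $\ell_2$ coarsely embeds into every nonseparable Banach space. More generally, the space can be chosen so that each Banach space coarsely embeddable into it is reflexive, and has spreading models whose fundamental functions grow more slowly than a prescribed unbounded function. It follows that no condition on the density forces a coarse copy of any given infinite dimensional Banach space. The proof rests on a concentration inequality for maps on the infinite Hamming graphs, in which the Lipschitz constant is replaced by the expansion at an intermediate scale. Among spaces with a symmetric basis, we characterize linearly those that satisfy an inequality of this kind.
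\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
By Dvoretzky's theorem, every infinite dimensional Banach space contains almost isometric copies of all finite subsets of $\ell_2$. It was therefore expected for some time that it also contains a coarse copy of $\ell_2$ itself. Baudier, Lancien and Schlumprecht \cite{BLS} showed that Tsirelson's original space $T^*$ \cite{Tsirelson} does not. Building on work of Kalton and Randrianarivony \cite{KR}, they proved that for every Lipschitz map $f$ from the Hamming graph $[\bn]^k$ into $T^*$ there is an infinite set $\bm\subset\bn$ such that
\begin{equation}\label{E:BLS}
\diam f([\bm]^k)\le C\lip(f),
\end{equation}
where $C$ does not depend on $k$. Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS1} then showed that \eqref{E:BLS} characterizes the reflexive asymptotic-$\co$ spaces. Related inequalities gave further spaces without coarse copies of $\ell_2$; see \cite{BLMS1,BLMS2} and the book \cite{BL}.

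\medskip

The examples obtained in this way are separable, and this leads to the following problem. To our knowledge, its first half is due to the authors of \cite{BLMS1,BLMS2}, and neither half has been answered.

\begin{mainp}
Does $\ell_2$ coarsely embed into every nonseparable Banach space? Does it at least coarsely embed into every Banach space of sufficiently large density?
\end{mainp}

There is a reason to expect a positive answer to the second question. A Banach space whose density is at least an $\omega$-Erd\H{o}s cardinal contains an unconditional spreading sequence, by an argument of Ketonen \cite{Ketonen}. If the space has nontrivial cotype, it then contains $\ell_2$ coarsely, by a theorem of Ostrovskii \cite{Ostrovskii}. Whatever its cotype, it contains the Hamming graphs equi-coarsely, and so it cannot satisfy \eqref{E:BLS}. We recall these facts in Proposition \ref{P:Erdos}.

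\medskip

We answer both questions negatively. The starting point is that $\ell_2$ contains the Hamming graphs together with all their rescalings. A coarse embedding of $\ell_2$ thus yields, for all $n\le k$, a map on $[\bn]^k$ that is controlled when $n$ coordinates are changed, and that separates disjoint vertices by an amount which is large when $k/n$ is large. To exclude $\ell_2$ it is therefore enough to prove
\begin{equation}\label{E:new}
\diam f([\bm]^k)\le C\,\omega_f(n)
\end{equation}
with a fixed $C$, for some pairs $(n,k)$ with $k/n\to\infty$. Here $\omega_f$ is the expansion modulus of $f$.

Unlike \eqref{E:BLS}, inequality \eqref{E:new} is compatible with a symmetric basis, and a symmetric norm makes sense on an index set of any cardinality. We obtain \eqref{E:new} from the weak compactness and gliding hump argument of \cite[Proposition 4.1]{BLS}, applied to a symmetrization of $T^*$. That argument writes $f(\mbar)$ as a fixed vector plus $k$ blocks of controlled norm. We arrange the supports so that every sum of $n$ of these blocks is controlled by $\omega_f(n)$.

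\subsection{Main results}
The notation is explained in Section \ref{S:2}. Our main theorem is a counterpart, at every density, of the rigidity theorem for $T^*$ in \cite{BLS}. By a spreading model we always mean one generated by a normalized weakly null sequence.

\begin{thmA}
Let $\kappa$ be an infinite cardinal and let $\psi\colon\bn\to[1,\infty)$ be nondecreasing and unbounded. There is a reflexive Banach space $Y$ of density $\kappa$, with a $1$-symmetric basis, that has the following property. If a Banach space $X$ coarsely embeds into $Y$, or if $B_X$ uniformly embeds into $Y$, then $X$ is reflexive, and the fundamental function of each spreading model $E$ of $X$ satisfies
\[
\lim_{k\to\infty}\frac{\varphi_E(k)}{\psi(k)}=0.
\]
\end{thmA}

For $T^*$ the conclusion is that $\varphi_E$ is bounded. At an $\omega$-Erd\H{o}s density this stronger conclusion is impossible, so Theorem A is sharp there. The choice $\psi(k)=1+\log k$ solves the Main Problem.

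\begin{corB}
For every infinite cardinal $\kappa$ there is a reflexive Banach space of density $\kappa$ that coarsely contains neither $\co$ nor any infinite dimensional Banach space with nontrivial cotype. In particular, it does not coarsely contain $\ell_p$ for any $p\in[1,\infty)$. The unit balls of these spaces do not embed into it uniformly.
\end{corB}

The answer remains negative when $\ell_2$ is replaced by any other space.

\begin{corC}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item Every infinite dimensional Banach space fails to embed coarsely into some reflexive space of density $\kappa$.
\item Let $(X_j)_{j\ge1}$ be Banach spaces, each of which is nonreflexive or has a spreading model with unbounded fundamental function. Then there is a single reflexive space of density $\kappa$ into which no $X_j$ coarsely embeds.
\end{enumerate}
\end{corC}

The spaces are defined as follows. Fix an infinite set $\Gamma$ and a strictly increasing sequence of integers $\kk=(k_n)_{n\ge1}$ with $k_n>n^2$. Let $Y_\kk(\Gamma)$ be the completion of $\coo(\Gamma)$ under the norm
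\begin{equation}\label{E:norm}
\|x\|=\sup\Big\{\Big\|\sum_{j=1}^\infty x(\sigma(j))\,e^*_{k_j+1}\Big\|_{T^*}:\ \sigma\colon\bn\to\Gamma\text{ injective}\Big\}.
\end{equation}
This is the classical symmetrization of $T^*$ (see \cite{CS}), carried out along a subsequence of the basis and over an arbitrary index set. The main step in the proof of Theorem A is the following inequality, in which $D$ is the absolute constant of \eqref{E:modified} below.

\begin{thmD}
Let $n\in\bn$, $k=k_n$, let $\bm\subset\bn$ be infinite, and let $f\colon([\bm]^k,d_H)\to Y_\kk(\Gamma)$ be Lipschitz. Then there is an infinite set $\bm'\subset\bm$ such that
\[
\diam f([\bm']^k)\le 2\,\omega_f(n)+(2D+1)\,\omega_f(1).
\]
\end{thmD}

Let $n\le k$ be positive integers. We call a Banach space $X$ \emph{$(n,k)$-concentrating with constant $C$} if for every infinite $\bm\subset\bn$ and every Lipschitz map $f\colon[\bm]^k\to X$ there is an infinite $\bm'\subset\bm$ with $\diam f([\bm']^k)\le C\omega_f(n)$. We say that $X$ has \emph{proportional concentration} if this holds, with one constant $C$, for pairs $(n,k)$ with $n/k$ arbitrarily small. Our last result describes this metric property.

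\begin{thmE}
If $Y$ has proportional concentration, and $X$ coarsely embeds or $B_X$ uniformly embeds into $Y$, then $X$ has proportional concentration. For a space $X$ with a $1$-symmetric basis, the following assertions are equivalent:
\begin{enumerate}
\item $X$ has proportional concentration.
\item $X$ is reflexive, and there is a constant $C$ such that, for pairs $(n,k)$ with $n/k$ arbitrarily small,
\[
\Big\|\sum_{i=1}^k y_i\Big\|\le C\max_{|A|\le n}\Big\|\sum_{i\in A}y_i\Big\|
\]
whenever $y_1,\dots,y_k\in X$ have finite and pairwise disjoint supports.
\end{enumerate}
\end{thmE}

Section \ref{S:3} treats the linear structure of $Y_\kk(\Gamma)$, and Section \ref{S:4} contains the proofs of the results above. Large cardinals appear only in Section \ref{S:5}, where we discuss sharpness and state some problems.

\section{Preliminaries}\label{S:2}

All Banach spaces are real, and $B_X$ denotes the closed unit ball of $X$.

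\subsection{Nonlinear embeddings}
For a map $f$ between metric spaces, put
\begin{align*}
\omega_f(t)&=\sup\{d(f(x),f(y)):d(x,y)\le t\},\\
\rho_f(t)&=\inf\{d(f(x),f(y)):d(x,y)\ge t\}.
\end{align*}
We call $f$ a \emph{coarse embedding} if $\omega_f$ is finite everywhere and $\rho_f(t)\to\infty$ as $t\to\infty$. We call it a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\rho_f(t)>0$ for all $t>0$. A sequence of metric spaces embeds \emph{equi-coarsely} if it admits maps $f_k$ for which $\sup_k\omega_{f_k}$ is finite everywhere and $\inf_k\rho_{f_k}(t)\to\infty$ as $t\to\infty$.

\subsection{The Hamming metric}
For an infinite set $\bm\subset\bn$, let $[\bm]^k$ be the set of its $k$-element subsets $\mbar=\{m_1<\dots<m_k\}$, with the metric
\[
d_H(\mbar,\mbar')=|\{i:m_i\ne m_i'\}|.
\]
We write $\mbar<\mbar'$ if $m_k<m_1'$.

Any two vertices $\mbar,\mbar'$ are joined by a path of $d_H(\mbar,\mbar')$ steps of length one. Indeed, each can be moved to their coordinatewise maximum by raising one coordinate at a time, starting with the last. Hence a map $f$ on $[\bm]^k$ satisfies $\lip(f)=\omega_f(1)$ and
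\begin{equation}\label{E:diam}
\diam f([\bm]^k)\le k\,\omega_f(1).
\end{equation}
In particular, a Lipschitz map is bounded, and it is constant if $\omega_f(n)=0$ for some $n\ge1$.

\subsection{Bases and spreading models}
A family $(e_\gamma)_{\gamma\in\Gamma}$ of nonzero vectors with dense linear span is a \emph{$1$-unconditional basis} if the norm of a finite linear combination is invariant under changes of signs. The coordinate projections $P_F$, $F\subset\Gamma$, then have norm at most $1$. The basis is \emph{$1$-symmetric} if the norm is also invariant under permutations of $\Gamma$, which we take to be infinite. We use two theorems of James \cite{James50,James72}.
\begin{itemize}
\item[(J1)] A space with a countable unconditional basis is reflexive if and only if no normalized block sequence is equivalent to the unit vector basis of $\ell_1$ or $\co$. In that case the basis is boundedly complete.
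\item[(J2)] If $X$ is not reflexive, there is a sequence $(x_m)$ in $B_X$ such that $\|\sum_{i=1}^kx_{m_i}-\sum_{i=1}^kx_{m'_i}\|\ge k/2$ for all $k$ and all $\mbar<\mbar'$ in $[\bn]^k$.
\end{itemize}

Every normalized weakly null sequence has a subsequence $(x_m)$ for which the limits
\[
\Big\|\sum_{i=1}^ka_is_i\Big\|_E=\lim_{m_1<\dots<m_k,\ m_1\to\infty}\Big\|\sum_{i=1}^ka_ix_{m_i}\Big\|
\]
exist. They define the \emph{spreading model} $E$, with basis $(s_i)$. This basis is $1$-suppression unconditional, which means that deleting terms does not increase the norm; see \cite{BeauzamyLapreste}. The \emph{fundamental function} $\varphi_E(k)=\|\sum_{i=1}^ks_i\|_E$ is therefore nondecreasing, and
\begin{equation}\label{E:signs}
\Big\|\sum_{i=1}^k\theta_is_i\Big\|_E\le2\varphi_E(k)\qquad(\theta_i=\pm1).
\end{equation}
It is bounded if and only if $(s_i)$ is equivalent to the unit vector basis of $\co$.

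\subsection{Tsirelson's space}
Let $T$ be the space of Figiel and Johnson \cite{FJ}, whose dual is $T^*$. The space $T^*$ is reflexive, and its unit vectors $(e_j^*)$ form a normalized $1$-unconditional basis. By (J1), the partial sums of a block sequence of $(e_j^*)$ whose norms are bounded away from zero are unbounded.

We need an estimate for disjoint vectors, and not only for successive ones. Casazza and Odell \cite{CO} proved that the norm of $T$ is equivalent to that of Johnson's modified Tsirelson space; see also \cite[Chapter V]{CS}. Thus there is a constant $D\ge1$ such that
\[
\sum_{i=1}^k\|P_{F_i}x\|_T\le D\|x\|_T
\]
for all $x\in T$, all $k\in\bn$, and all pairwise disjoint finite sets $F_1,\dots,F_k\subset\{k+1,k+2,\dots\}$.

Let $z_1,\dots,z_k\in T^*$ be supported on such sets. Then $\sum_iz_i(x)=\sum_iz_i(P_{F_i}x)$ for $x\in T$, and consequently
\begin{equation}\label{E:modified}
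\Big\|\sum_{i=1}^kz_i\Big\|_{T^*}\le D\max_{i\le k}\|z_i\|_{T^*}.
\end{equation}

\section{Symmetric Tsirelson spaces over arbitrary sets}\label{S:3}

Fix $\Gamma$ and $\kk$ as in the introduction, and put $u_j=e^*_{k_j+1}$. For an injection $\sigma\colon\bn\to\Gamma$ and $x\in\coo(\Gamma)$, write
\[
J_\sigma x=\sum_jx(\sigma(j))\,u_j.
\]
Then \eqref{E:norm} reads $\|x\|=\sup_\sigma\|J_\sigma x\|_{T^*}$. This norm lies between the $\ell_\infty$-norm and the $\ell_1$-norm. The unit vectors form a $1$-symmetric basis of $Y_\kk(\Gamma)$, and the density of this space is $|\Gamma|$.

\begin{lem}\label{L:disjoint}
Let $n\in\bn$ and $k=k_n$. If $y_1,\dots,y_k\in\coo(\Gamma)$ have pairwise disjoint supports, then
\[
\Big\|\sum_{i=1}^ky_i\Big\|\le\max_{|A|\le n}\Big\|\sum_{i\in A}y_i\Big\|+D\max_{i\le k}\|y_i\|.
\]
\end{lem}

\begin{proof}
Fix an injection $\sigma$. Let $A$ be the set of those $i$ for which $\supp(y_i)$ contains one of the points $\sigma(1),\dots,\sigma(n)$. The supports are disjoint, so $|A|\le n$.

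The vectors $J_\sigma y_i$, $i\notin A$, have pairwise disjoint supports contained in $\{k_j+1:j>n\}\subset\{k+1,k+2,\dots\}$, and there are at most $k$ of them. By \eqref{E:modified},
\[
\Big\|J_\sigma\sum_{i=1}^ky_i\Big\|_{T^*}
\le\Big\|J_\sigma\sum_{i\in A}y_i\Big\|_{T^*}+D\max_{i\le k}\|J_\sigma y_i\|_{T^*}
\le\Big\|\sum_{i\in A}y_i\Big\|+D\max_{i\le k}\|y_i\|.
\]
Now take the supremum over $\sigma$.
\end{proof}

\begin{prop}\label{P:reflexive}
The space $Y_\kk(\Gamma)$ is reflexive.
\end{prop}

\begin{proof}
Reflexivity is determined by separable subspaces, and each of these lies in the closed span of countably many unit vectors. By (J1), it suffices to show that no normalized, disjointly supported sequence $(y_i)$ in $\coo(\Gamma)$ is equivalent to the unit vector basis of $\ell_1$ or $\co$.

Lemma \ref{L:disjoint} gives $\|\sum_{i=1}^{k_n}y_i\|\le n+D$. Since $k_n>n^2$, this excludes $\ell_1$. To exclude $\co$, we find a subsequence of $(y_i)$ with unbounded partial sums.

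Suppose first that $\|y_i\|_\infty\not\to0$. After passing to a subsequence, there are $c>0$ and points $\sigma(i)\in\supp(y_i)$ with $|y_i(\sigma(i))|\ge c$. The map $\sigma$ is injective, so
\[
\Big\|\sum_{i=1}^Ny_i\Big\|\ge c\,\Big\|\sum_{i=1}^Nu_i\Big\|_{T^*}\longrightarrow\infty.
\]

Suppose now that $\|y_i\|_\infty\to0$. Given $r\in\bn$, every sufficiently large $i$ satisfies $r\|y_i\|_\infty<\frac14$. For such an $i$, choose an injection $\tau$ with $\|J_\tau y_i\|_{T^*}>\frac34$. The first $r$ terms of $J_\tau y_i$ have total norm less than $\frac14$. Thus the finite set $I=\{j>r:\tau(j)\in\supp(y_i)\}$ satisfies
\[
\Big\|\sum_{j\in I}y_i(\tau(j))\,u_j\Big\|_{T^*}>\frac12.
\]
By induction we obtain indices $i_1<i_2<\cdots$, successive finite sets $I_1,I_2,\dots$, and injections $\tau_l\colon I_l\to\supp(y_{i_l})$ such that the blocks $z_l=\sum_{j\in I_l}y_{i_l}(\tau_l(j))u_j$ have norm greater than $\frac12$.

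The maps $\tau_l$ have disjoint domains and disjoint ranges. Hence, for each $N$, the maps $\tau_1,\dots,\tau_N$ extend to a single injection $\sigma\colon\bn\to\Gamma$. By the $1$-unconditionality of $(u_j)$,
\[
\Big\|\sum_{l=1}^Ny_{i_l}\Big\|\ge\Big\|J_\sigma\sum_{l=1}^Ny_{i_l}\Big\|_{T^*}\ge\Big\|\sum_{l=1}^Nz_l\Big\|_{T^*}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Concentration at an intermediate scale}\label{S:4}

We begin with a variant of \cite[Proposition 4.1]{BLS}. The additional information is that the location of each block is determined by one element of $\mbar$.

\begin{lem}\label{L:support}
Let $Y$ be a reflexive space with a $1$-unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$. Let $f\colon[\bm]^k\to Y$ be Lipschitz and let $\vep>0$. Then there are $y\in Y$, an infinite set $\bl\subset\bm$, and pairwise disjoint finite sets $F_m\subset\Gamma$, $m\in\bl$, such that
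\begin{equation}\label{E:support}
\big\|(I-P_{F(\mbar)})(f(\mbar)-y)\big\|<\vep\qquad\text{for all }\mbar\in[\bl]^k,
\end{equation}
where $F(\mbar)=F_{m_1}\cup\dots\cup F_{m_k}$.
\end{lem}

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\bm$. Since $f$ is bounded and $Y$ is reflexive, we can extend $f$ to the sets $\ubar\subset\bm$ with $|\ubar|<k$, by downward induction on $|\ubar|$, through the weak limits
\[
f(\ubar)=w\text{-}\!\lim_{m\to\mathcal U}f(\ubar\cup\{m\}).
\]
Put $y=f(\emptyset)$. For $|\ubar|<k$ and $m\in\bm$ larger than all elements of $\ubar$, put
\[
d(\ubar,m)=f(\ubar\cup\{m\})-f(\ubar).
\]
For fixed $\ubar$, these vectors tend weakly to zero along $\mathcal U$.

We choose $l_1<l_2<\cdots$ in $\bm$ and the sets $F_{l_t}$ by induction. At step $t$, let $G=\bigcup_{s<t}F_{l_s}$, and consider the finitely many sets $\ubar\subset\{l_1,\dots,l_{t-1}\}$ with $|\ubar|<k$. As $P_G$ has finite rank, there is $l_t\in\bm$, larger than the previous choices, such that
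\[
\|P_Gd(\ubar,l_t)\|<\frac{\vep}{2k}
\]
for all these $\ubar$. Next choose a finite set $F_{l_t}\subset\Gamma\setminus G$ such that $\|(I-P_{G\cup F_{l_t}})d(\ubar,l_t)\|<\vep/(2k)$ for all these $\ubar$. Then
\begin{equation}\label{E:onestep}
\|(I-P_{F_{l_t}})d(\ubar,l_t)\|<\frac\vep k.
\end{equation}

Let $\bl=\{l_1,l_2,\dots\}$ and $\mbar\in[\bl]^k$. We have
\[
f(\mbar)-y=\sum_{i=1}^kd(\{m_1,\dots,m_{i-1}\},m_i).
\]
Moreover, $I-P_{F(\mbar)}=(I-P_{F(\mbar)})(I-P_{F_{m_i}})$ for each $i$. Thus \eqref{E:support} follows by summing \eqref{E:onestep}.
\end{proof}

This lets us estimate an arbitrary partial sum of the blocks by comparing two vertices.

\begin{prop}\label{P:blocks}
Let $Y$, $f$ and $\vep$ be as in Lemma \ref{L:support}. There are $y\in Y$ and an infinite set $\bm'\subset\bm$ with the following property. For every $\mbar\in[\bm']^k$ there are $y_1,\dots,y_k\in Y$, with finite and pairwise disjoint supports, such that
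\begin{equation}\label{E:approx}
\Big\|f(\mbar)-y-\sum_{i=1}^ky_i\Big\|<\vep
\end{equation}
and
\begin{equation}\label{E:subsums}
\Big\|\sum_{i\in A}y_i\Big\|\le\omega_f(|A|)+\vep\qquad\text{for all }A\subset\{1,\dots,k\}.
\end{equation}
\end{prop}

\begin{proof}
Take $y$, $\bl=\{l_1<l_2<\cdots\}$ and $(F_m)$ from Lemma \ref{L:support}, and let $\bm'=\{l_2,l_4,\dots\}$. For $\mbar\in[\bm']^k$, put $y_i=P_{F_{m_i}}(f(\mbar)-y)$. Then \eqref{E:approx} is \eqref{E:support}.

Fix $A$. Define $\mbar'\in[\bl]^k$ by replacing $m_i$ with its successor in $\bl$ for each $i\in A$. These successors do not lie in $\bm'$. Hence the order of the coordinates is preserved, $d_H(\mbar,\mbar')=|A|$, and $m_i\notin\mbar'$ for $i\in A$.

The set $G=\bigcup_{i\in A}F_{m_i}$ is therefore disjoint from $F(\mbar')$. Applying \eqref{E:support} to $\mbar'$ gives $\|P_G(f(\mbar')-y)\|<\vep$. Since
\[
\sum_{i\in A}y_i=P_G\big(f(\mbar)-f(\mbar')\big)+P_G\big(f(\mbar')-y\big),
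\]
inequality \eqref{E:subsums} follows.
\end{proof}

\begin{proof}[Proof of Theorem D]
We may assume that $\omega_f(1)>0$. Put $\vep=\omega_f(1)/(2D+4)$. By Proposition \ref{P:reflexive}, we can apply Proposition \ref{P:blocks} to $f$. Together with Lemma \ref{L:disjoint}, it gives for every $\mbar\in[\bm']^k$
\begin{align*}
\|f(\mbar)-y\|&\le\vep+\big(\omega_f(n)+\vep\big)+D\big(\omega_f(1)+\vep\big)\\
&=\omega_f(n)+\big(D+\tfrac12\big)\omega_f(1).
\end{align*}
The triangle inequality completes the proof.
\end{proof}

In particular, for every $n$, the space $Y_\kk(\Gamma)$ is $(n,k_n)$-concentrating with constant $2D+3$.

\begin{rem}
The Main Problem can be settled at this point. Let $g\colon\ell_2\to Y_\kk(\Gamma)$ be any map with $\omega_g(1)<\infty$, and let $(v_m)$ be an orthonormal basis of $\ell_2$. For $k=k_n$, define
\[
f(\mbar)=g\Big(\frac1{\sqrt{2n}}\sum_{i=1}^kv_{m_i}\Big),\qquad\mbar\in[\bn]^k.
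\]
If $d_H(\mbar,\mbar')\le n$, the two arguments of $g$ are at distance at most $1$. So $\omega_f(n)\le\omega_g(1)$. If $\mbar<\mbar'$, they are at distance $\sqrt{k/n}>\sqrt n$. Theorem D then gives
\[
\rho_g(\sqrt n)\le(2D+3)\,\omega_g(1)\qquad\text{for all }n\in\bn.
\]
Hence $g$ is not a coarse embedding.
\end{rem}

To prove the rigidity theorem, we first transfer the inequality through an embedding.

\begin{prop}\label{P:transfer}
Let $X$ and $Y$ be Banach spaces such that $X$ coarsely embeds, or $B_X$ uniformly embeds, into $Y$. For every $C>0$ there is $C'>0$ such that, for all $n\le k$, if $Y$ is $(n,k)$-concentrating with constant $C$, then $X$ is $(n,k)$-concentrating with constant $C'$.
\end{prop}

\begin{proof}
Let $f\colon[\bm]^k\to X$ be Lipschitz, and put $a=\omega_f(n)$. We may assume that $a>0$.

Suppose that $g\colon X\to Y$ is a coarse embedding. Choose $C'$ with $\rho_g(C')>C\omega_g(1)$. The map $h=g\circ(f/a)$ satisfies $\omega_h(n)\le\omega_g(1)$. So there is an infinite $\bm'\subset\bm$ with $\diam h([\bm']^k)<\rho_g(C')$. It follows that $\diam f([\bm']^k)\le C'a$.

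Suppose now that $g\colon B_X\to Y$ is a uniform embedding. Choose $\eta>0$ with $C\omega_g(\eta)<\rho_g(\frac12)$, and put $C'=1/\eta$. Let $\bl\subset\bm$ be an infinite set such that
\[
\Delta:=\diam f([\bl]^k)>C'a.
\]
Fix $\mbar_0\in[\bl]^k$ and define
\[
h(\mbar)=g\Big(\frac{f(\mbar)-f(\mbar_0)}{\Delta}\Big),\qquad\mbar\in[\bl]^k.
\]
Then $\omega_h(n)\le\omega_g(a/\Delta)\le\omega_g(\eta)$. So there is an infinite $\bl'\subset\bl$ with $\diam h([\bl']^k)<\rho_g(\frac12)$, and hence $\diam f([\bl']^k)\le\Delta/2$.

By \eqref{E:diam}, the initial diameter is finite. After finitely many such halvings we reach an infinite set on which the diameter is at most $C'a$. In both cases $C'$ depends only on $C$ and $g$.
\end{proof}

Next we read off the linear consequences.

\begin{prop}\label{P:linear}
Let $X$ be $(n,k)$-concentrating with constant $C$.
\begin{enumerate}
\item If $k>4Cn$, then $X$ is reflexive.
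\item Every spreading model $E$ of $X$ satisfies $\varphi_E(k)\le8C\varphi_E(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $X$ is not reflexive. Take $(x_m)$ from (J2) and put $f(\mbar)=\sum_{i=1}^kx_{m_i}$. Then $\omega_f(n)\le2n$, whereas $\diam f([\bm']^k)\ge k/2$ for every infinite $\bm'$. Thus $k\le4Cn$.

(2) Let $(x_m)$ generate $E$. Choose a cofinite set $\bm\subset\bn$ such that, for all $j\le2k$, all $m_1<\dots<m_j$ in $\bm$, and all signs $\theta_i$,
\[
\frac12\Big\|\sum_{i=1}^j\theta_is_i\Big\|_E\le\Big\|\sum_{i=1}^j\theta_ix_{m_i}\Big\|\le2\Big\|\sum_{i=1}^j\theta_is_i\Big\|_E.
\]
Define $f(\mbar)=\sum_{i=1}^kx_{m_i}$ on $[\bm]^k$. If $d_H(\mbar,\mbar')\le n$, then $f(\mbar)-f(\mbar')$ is a difference of two sums, each of at most $n$ distinct terms. So $\omega_f(n)\le4\varphi_E(n)$.

If $\mbar<\mbar'$, suppression unconditionality gives
\[
\|f(\mbar)-f(\mbar')\|\ge\frac12\Big\|\sum_{i=1}^ks_i-\sum_{i=k+1}^{2k}s_i\Big\|_E\ge\frac12\varphi_E(k).
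\]
Every infinite subset of $\bm$ contains such a pair. Hence $\frac12\varphi_E(k)\le4C\varphi_E(n)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose a strictly increasing sequence $\kk$ with $k_n>n^2$ and $\psi(k_n)\ge n!$ for all $n$. Let $Y=Y_\kk(\Gamma)$, where $|\Gamma|=\kappa$. This space has density $\kappa$, has a $1$-symmetric basis, and is reflexive by Proposition \ref{P:reflexive}.

Let $X$ be as in the statement. By Theorem D and Proposition \ref{P:transfer}, there is $C'\ge1$ such that $X$ is $(n,k_n)$-concentrating with constant $C'$ for every $n$. Taking $n>4C'$ in Proposition \ref{P:linear}(1) shows that $X$ is reflexive.

Let $E$ be a spreading model of $X$, and put $B=8C'$. Define $n_0=1$ and $n_{j+1}=k_{n_j}$, so that $n_j\ge j+1$. Proposition \ref{P:linear}(2) and induction give $\varphi_E(n_j)\le B^j$. If $j\ge1$ and $n_j\le k\le n_{j+1}$, then
\[
\varphi_E(k)\le B^{j+1}\qquad\text{and}\qquad\psi(k)\ge\psi(k_{n_{j-1}})\ge n_{j-1}!\ge j!.
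\]
Since $B^{j+1}/j!\to0$, we conclude that $\varphi_E(k)/\psi(k)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Take $Y$ from Theorem A with $\psi(k)=1+\log k$. Let $X$ be infinite dimensional, and suppose that $X$ coarsely embeds or $B_X$ uniformly embeds into $Y$. Then $X$ is reflexive. In particular it is not $\co$, and it has a spreading model $E$.

If $X$ had cotype $q<\infty$, the cotype inequality and \eqref{E:signs} would give $\varphi_E(k)\ge ck^{1/q}$ for some $c>0$. This contradicts Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary C]
(1) If $X$ has nontrivial cotype, use Corollary B. Otherwise $X$ does not coarsely embed into $\ell_2(\kappa)$. Indeed, Mendel and Naor \cite{MN} proved that a Banach space which coarsely embeds into a space with nontrivial type has nontrivial cotype.

(2) For each reflexive $X_j$, let $\varphi_j$ be an unbounded fundamental function of one of its spreading models. For the other indices put $\varphi_j(k)=k$. The function
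\[
\psi(k)=\min_{j\ge1}\big(j+\varphi_j(k)\big)
\]
is nondecreasing and unbounded, and $\psi\le(j+1)\varphi_j$ for every $j$. By Theorem A, no $X_j$ coarsely embeds into the corresponding space $Y$.
\end{proof}

\begin{proof}[Proof of Theorem E]
The first statement follows from Proposition \ref{P:transfer}.

Assume (2), and let $(n,k)$ be one of the pairs given there. Let $f\colon[\bm]^k\to X$ be Lipschitz, with $\omega_f(n)>0$. Proposition \ref{P:blocks} gives $y$ and $\bm'$ such that
\[
\|f(\mbar)-y\|\le\vep+C\big(\omega_f(n)+\vep\big)\qquad\text{for all }\mbar\in[\bm']^k.
\]
Taking $\vep$ small, we see that $X$ is $(n,k)$-concentrating with constant $2C+1$. This proves (1).

Assume (1), with constant $C$. Then $X$ is reflexive by Proposition \ref{P:linear}(1). Suppose that $X$ is $(n,k)$-concentrating with constant $C$, and let $y_1,\dots,y_k$ have finite and pairwise disjoint supports. For $i\le k$ and $m\in\bn$, let $y_{i,m}$ be an image of $y_i$ under a permutation of the basis, chosen so that all the $y_{i,m}$ have pairwise disjoint supports. Put $f(\mbar)=\sum_{i=1}^ky_{i,m_i}$.

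By symmetry,
\[
\omega_f(n)\le2\max_{|A|\le n}\Big\|\sum_{i\in A}y_i\Big\|.
\]
By symmetry and unconditionality, $\|f(\mbar)-f(\mbar')\|\ge\|\sum_{i=1}^ky_i\|$ whenever $\mbar<\mbar'$. Thus (2) holds with constant $2C$.
\end{proof}

\section{Concluding remarks and questions}\label{S:5}

We first explain why the conclusions above cannot be improved at all densities. Suppose that $\omega$-Erd\H{o}s cardinals exist, and let $\kappa_0$ be the least one. It has the following property \cite[Section 7]{Kanamori}: for every coloring of the finite subsets of $\kappa_0$ with $2^{\aleph_0}$ colors, there is an infinite set on whose finite subsets the color depends only on the cardinality. The next proposition is not new; it combines Ketonen's argument \cite{Ketonen} with \cite[Section 3]{BLS} and \cite{Ostrovskii}.

\begin{prop}\label{P:Erdos}
Let $X$ be a Banach space of density at least $\kappa_0$.
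\begin{enumerate}
\item The graphs $([\bn]^k,d_H)_{k\ge1}$ equi-coarsely embed into $X$.
\item If $X$ is reflexive, it has a spreading model with unbounded fundamental function.
\item If $X$ has nontrivial cotype, then $\ell_2$ coarsely embeds into $X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Riesz's lemma, $X$ contains a $\frac12$-separated family of unit vectors indexed by $\kappa_0$. Color each finite set of indices by the norms of all rational linear combinations of the corresponding vectors, taken in increasing order. An infinite homogeneous set yields a separated sequence $(x_m)$ that is spreading, in the sense that $\|\sum a_ix_{m_i}\|$ does not depend on $m_1<m_2<\cdots$.

The normalized sequence $z_m=(x_{2m}-x_{2m-1})/\|x_2-x_1\|$ is also spreading, and it is $1$-suppression unconditional. To see this, spread out a finite linear combination so that one chosen term can be replaced by any of $N$ consecutive differences of $(x_m)$. The average of these differences telescopes, and tends to zero as $N\to\infty$. Put $\varphi(k)=\|z_1+\dots+z_k\|$.

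If $\varphi$ is bounded, then $X$ contains $\co$. In this case (1) follows from Aharoni's theorem \cite{Aharoni} that every separable metric space bi-Lipschitz embeds into $\co$. If $\varphi$ is unbounded, fix a bijection $\Phi\colon\bn^2\to\bn$ and put $f_k(\mbar)=\sum_{i=1}^kz_{\Phi(i,m_i)}$. Then
\[
\varphi(d)\le\|f_k(\mbar)-f_k(\mbar')\|\le2d\qquad\text{when }d=d_H(\mbar,\mbar')\ge1.
\]
This proves (1).

If $X$ is reflexive, then $(z_m)$ is weakly null and $\varphi$ is unbounded, which gives (2). Finally, $\ell_2$ coarsely embeds into every infinite dimensional space with an unconditional basis and nontrivial cotype \cite{Ostrovskii}. This gives (3).
\end{proof}

At these densities, part (1) shows that \eqref{E:BLS} cannot hold, and part (2) shows that $\psi$ cannot be taken bounded in Theorem A. Part (3) shows that the spaces of Corollary B must have trivial cotype.

\medskip

Below $\kappa_0$ there is more room. For instance, Brech, Lopez-Abad and Todorcevic \cite{BLT} constructed reflexive spaces without subsymmetric basic sequences at every density below the first Mahlo cardinal. Our method does not address the following two questions.

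\begin{pb}
Is there a nonseparable Banach space $Y$ such that every Banach space that coarsely embeds into $Y$ is reflexive and has only spreading models isomorphic to $\co$?
\end{pb}

\begin{pb}
Is it provable in ZFC that $\ell_2$ coarsely embeds into every Banach space with nontrivial cotype and sufficiently large density?
\end{pb}

\end{document}
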